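# Fixed points and the deformation ring of an automorphism of order $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short local proof of the theorem of Bertin and Mézard on the Krull dimension of the versal deformation ring of an automorphism of order $p$ of $k[[T]]$. Both bounds on the dimension come from the divisor of fixed points. The argument also shows that, for every conductor, the ring is a complete intersection, flat over the Witt vectors. We then recover the local-global principle by gluing two affine open sets, and deduce the dimension of the global ring.

**Keywords:** versal deformation ring, wild ramification, fixed divisor, exact differential, complete intersection.

## 1. Introduction

We work over an algebraically closed field $k$ of characteristic $p>0$ and write $W=W(k)$. The deformations of a Galois cover of smooth curves over $k$ are controlled by the actions of its wild inertia groups on formal discs. The first case to understand is an automorphism $\sigma$ of order $p$ of $k[[T]]$. Write its conductor as $m=pq-l$, with $1\le l\le p-1$. Bertin and Mézard ([BM], Théorème 5.3.3) proved that its versal deformation ring $R_\sigma$ has dimension $q+1$ if $l=1$, and $q$ otherwise. They also showed that $R_\sigma$ is a complete intersection when $m<p-1$, and asked about larger conductors.

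For the lower bound, they construct Kummer families following Sekiguchi, Oort and Suwa [SOS], normalize them, and prove that their tangent vectors are independent. Their upper bound is global. It uses moduli of curves with level structure, the dimension of the space of covers in characteristic zero, Harbater's moduli spaces [Ha], and a local-global principle.

Our proof (Theorem 4.3.1) uses none of these. It rests on two properties of the Weierstrass polynomial $F$ of $s(T)-T$, where $s$ is an automorphism reducing to $\sigma$. First, $F$ divides $s^p(T)-T$. This places the obstructions in a small subspace of $H^2$ and gives the lower bound. Second, in characteristic $p$ the leading part of the equation $(s-1)^p=0$ is $(F\,d/dT)^p=0$. This forces $1/F$ to have a rational primitive, and an expansion at infinity gives the upper bound. Since the lower bound is a count of relations, we also find that $R_\sigma$ is a flat complete intersection over $W$ for every $m$.

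The last section, which the dimension theorem does not use, proves the local-global principle of [BM], §3.3, for any finite group (Theorem 5.2). We do not rederive the explicit families of [BM], §§4.2–4.3.

Several ingredients come from earlier work. The computation of $\dim H^1$ is that of [BM], §4.1, and the passage from obstructions to relations is Mazur's argument ([Maz], §1.6). The fixed divisor appears in [BM], §5.2, and in Green and Matignon [GM2]. Exact forms $dT/F$ are familiar from the degeneration of covers and from Hurwitz trees ([GM2], [He], [Da]). Hippold [Hi] has computed the dimensions of the strata of exact differentials in every genus; Lemma 4.1.1 is a weak genus zero form of his result, which we prove directly. For equivariant deformation rings of stable curves, see [BeMa] and [Mau]. Our contribution is the local argument, and we make no priority claim for its by-products.

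## 2. Local deformations

Let $\mathcal C$ be the category of Artin local $W$-algebras with residue field $k$, and let $G\subset \operatorname{Aut}_k k[[T]]$ be finite. For $A\in\mathcal C$, let $D_G(A)$ be the set of lifts $G\to\operatorname{Aut}_A A[[T]]$, up to conjugation by automorphisms that are trivial modulo $\mathfrak m_A$.

The *versal ring* of $D_G$ is a complete Noetherian local $W$-algebra $R$ with a smooth morphism $\operatorname{Hom}(R,-)\to D_G$ that is bijective on $k[\varepsilon]$. It exists by Schlessinger's criterion ([Sc], Theorem 2.11): lifts are compatible with fibre products, conjugating automorphisms lift along surjections, and the tangent space is finite-dimensional (Lemmas 3.1.1 and 5.1). Choosing compatible representatives over the rings $R/\mathfrak m_R^n$ gives a *versal action* on $R[[T]]$.

Until Section 5, $G=\langle\sigma\rangle$ has order $p$ and $R=R_\sigma$. Thus
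$$\sigma(T)=T+cT^N+\cdots,\qquad c\in k^*,\quad N=m+1\ge2 .$$
Put
$$d=\lfloor N/p\rfloor,\qquad e=N-\lceil 2N/p\rceil\ge 0 .$$
The group $G$ acts by conjugation on $\Theta=k[[T]]\,\partial_T$, where $\partial_T=d/dT$. On any $G$-module we write $\delta=\sigma-1$ and $\operatorname{Tr}=1+\sigma+\dots+\sigma^{p-1}$. Then $H^1=\ker\operatorname{Tr}/\operatorname{im}\delta$ and $H^2=\ker\delta/\operatorname{im}\operatorname{Tr}$.

Let $A'\to A$ be a surjection in $\mathcal C$ whose kernel $\mathfrak a$ is killed by $\mathfrak m_{A'}$. The automorphisms of $A'[[T]]$ trivial modulo $\mathfrak a$ are the $1+\theta$ with $\theta\in\mathfrak a\otimes_k\Theta$. For any automorphism $s$ of $A'[[T]]$ reducing to $\sigma$,
$$\big((1+\theta)s\big)^p=(1+\operatorname{Tr}\theta)\,s^p,\qquad (1+\theta)^{-1}s\,(1+\theta)=(1+\delta\theta)\,s. \tag{1}$$
In particular, $(1+\varepsilon\theta)\sigma\mapsto[\theta]$ identifies $D_G(k[\varepsilon])$ with $H^1(G,\Theta)$.

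## 3. Generators and relations

### 3.1. The tangent space

**Lemma 3.1.1.**

1. *$\dim_kH^1(G,\Theta)=d+e$.*
2. *$\operatorname{Tr}\Theta$ is a subspace of codimension $e$ in $(T^N\Theta)^G$.*
3. *Every $\theta\in T^N\Theta$ with $\operatorname{Tr}\theta=0$ lies in $\delta\Theta$.*

*Proof.* Let $v$ be the $T$-adic valuation and $Y$ the norm of $T$, so that $k[[T]]^G=k[[Y]]$. We use two classical formulas, for the different and for the trace ([Se], III §7 and V §3):
$$v(\partial_TY)=(p-1)N,\qquad \operatorname{Tr}\big(T^nk[[T]]\big)=Y^{\lfloor((p-1)N+n)/p\rfloor}k[[Y]]\quad(n\in\mathbf Z).$$
By the first, the invariant derivation $Y^N\partial_Y$ is a unit times $T^N\partial_T$. Dividing by it identifies the $G$-module $\Theta$ with $M=T^{-N}k[[T]]$, and $T^N\Theta$ with $k[[T]]$. We have
$$M^G=Y^{-d}k[[Y]],\qquad \operatorname{Tr}M=Y^ek[[Y]]. \tag{2}$$
This proves part 2 and gives $\dim H^2(G,M)=d+e$.

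By the normal basis theorem, $M$ contains a free $k[[Y]][G]$-submodule with finite-dimensional quotient $Q$. So $M$ and $Q$ have the same $H^1$ and the same $H^2$. For $Q$, both have dimension $\dim Q-\operatorname{rank}\delta-\operatorname{rank}\operatorname{Tr}$. This proves part 1.

Let $b\in k[[T]]$ have trace zero. By additive Hilbert 90, $b=\delta y$ with $y\in k((T))$. After subtracting a polynomial in $Y^{-1}$ from $y$, we may assume that $v(y)\ge0$ or $p\nmid v(y)$. In the second case, the formula $\delta(T^j)=jc\,T^{j+m}+\cdots$ gives $v(y)=v(b)-m\ge-m$. In both cases $y\in M$, which proves part 3. ∎

### 3.2. The obstructions

By part 1 of the lemma, there is a presentation
$$R=P/I,\qquad P=W[[z_1,\dots,z_{d+e}]],\qquad I\subset pP+\mathfrak n^2,$$
where $\mathfrak n$ is the maximal ideal of $P$.

**Proposition 3.2.1.** *The ideal $I$ can be generated by $e$ elements.*

*Proof.* By Artin–Rees, choose $n\geq1$ with $I\cap\mathfrak n^n\subset\mathfrak nI$. The surjection
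$$A'=P/(\mathfrak nI+\mathfrak n^n)\longrightarrow A=P/(I+\mathfrak n^n)$$
has kernel $\mathfrak a\cong I/\mathfrak nI$. Lift the versal automorphism of $A[[T]]$ to any automorphism $s$ of $A'[[T]]$. Then $s^p=1+\omega$ with $\omega\in\mathfrak a\otimes\Theta$, and $\omega$ is invariant because $s$ commutes with $s^p$.

Put $\varphi=s(T)-T$. By Taylor's formula, $s(h)\equiv h \pmod\varphi$ for every series $h$. Hence
$$\omega(T)=s^p(T)-T=\varphi g\quad\text{for some } g\in A'[[T]].$$
The image of $\varphi$ in $A[[T]]$ is not a zero divisor, since it is a unit in $A((T))$. So $g$ has coefficients in $\mathfrak a$, and therefore $\varphi g=(\sigma(T)-T)g$. We conclude that
$$\omega\in\mathfrak a\otimes(T^N\Theta)^G .$$

By part 2 of Lemma 3.1.1, we can write $\omega=\operatorname{Tr}\theta+\sum_{i=1}^e a_i\otimes\omega_i$ with $\theta\in\mathfrak a\otimes\Theta$, $a_i\in\mathfrak a$ and $\omega_i\in\Theta$. By (1), the automorphism $(1-\theta)s$ has order $p$ over $A''=A'/(a_1,\dots,a_e)$. By versality, $R\to A$ lifts to $R\to A''$.

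The composite $P\to R\to A''$ and the projection $P\to A''$ differ by a $W$-derivation with values in $\mathfrak aA''$. As $\mathfrak n$ kills this module, the derivation vanishes on $pP+\mathfrak n^2$, hence on $I$. So the projection also kills $I$. This means that the $a_i$ span $I/\mathfrak nI$, and Nakayama's lemma concludes. ∎

## 4. The Krull dimension

### 4.1. Polynomials whose inverse has a primitive

**Lemma 4.1.1.** *Let $E$ be a field containing $k$, and let $F\in E[T]$ be monic of degree $n\geq0$. If $1/F$ has a primitive in $E(T)$, then the coefficients of $F$ generate a field of transcendence degree at most $\lceil n/p\rceil$ over $k$.*

*Proof.* We may assume that $E$ is algebraically closed and work with the field $K$ generated over $k$ by the roots of $F$. The case $n=0$ is trivial. If $F=(T-b)^pF_1$ and $g'=1/F$, then $((T-b)^pg)'=1/F_1$, and we conclude by induction. So assume that
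$$F=\prod_i(T-b_i)^{n_i},\qquad 0<n_i<p,$$
with the $b_i$ distinct. The residues of $1/F$ vanish. Integrating its partial fraction expansion therefore gives a primitive $g$ that is a $K$-linear combination of the $(T-b_i)^{-j}$ with $1\le j<n_i$.

Let $D$ be a $k$-derivation of $K$. Extend it to $K(T)$ by $DT=0$, so that it commutes with $\partial_T$. Then $Dg$ vanishes at infinity, $F\cdot Dg$ is a polynomial, and
$$(Dg)'=D(1/F)=\frac1F\sum_i\frac{n_i\,Db_i}{T-b_i}=O(T^{-n-1})\quad\text{at infinity}. \tag{3}$$
Write $Dg=\sum_{j\ge1}c_jT^{-j}$. By (3), $c_j=0$ whenever $j<n$ and $p\nmid j$. This leaves $\lceil n/p\rceil$ coefficients among $c_1,\dots,c_n$, each a $K$-linear function of $D$.

Suppose that they all vanish. Then the polynomial $F\cdot Dg$ is $O(T^{-1})$, so $Dg=0$. By (3), every $Db_i$ is zero, so $D=0$. Hence
$$\operatorname{trdeg}_kK\le\dim_K\operatorname{Der}_k(K)\le\lceil n/p\rceil .\qquad ∎$$

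### 4.2. The fixed divisor in characteristic $p$

Let $A=R/pR$, and let $s$ be the versal automorphism of $A[[T]]$. Weierstrass preparation gives
$$\varphi=s(T)-T=UF,\qquad F=T^N+x_1T^{N-1}+\dots+x_N,$$
with $U$ a unit and $x_i\in\mathfrak m_A$. Conjugating $s$ by $T\mapsto T+a$, with $a\in\mathfrak m_A$, does not change the deformation and replaces $F(T)$ by $F(T+a)$. If $p\nmid N$, we use this to arrange that $x_1=0$.

**Lemma 4.2.1.** *The elements $x_1,\dots,x_N$ generate $\mathfrak m_A$.*

*Proof.* Consider a tangent vector $A\to k[\varepsilon]$ that kills all the $x_i$, and let $(1+\varepsilon\theta)\sigma$ be the image of $s$. Then $T^N$ divides $\sigma(T)-T+\varepsilon\,\theta(\sigma (T))$, so $\theta\in T^N\Theta$. By part 3 of Lemma 3.1.1, its class in $H^1(G,\Theta)$ is zero. So the tangent vector is zero, and the $x_i$ span $\mathfrak m_A/\mathfrak m_A^2$. ∎

**Proposition 4.2.2.** *We have $\dim A\le d$.*

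*Proof.* Give $x_i$ weight $i$ and $T$ weight $1$. Let $A_n\subset A$ be the ideal generated by the monomials in the $x_i$ of weight at least $n$. Let $J_n\subset A[[T]]$ be the ideal of series $\sum a_jT^j$ with $a_j\in A_{n-j}$ for all $j$. The associated graded rings are $S=\bigoplus_n A_n/A_{n+1}$ and $S[T]$.

By Lemma 4.2.1, the $k$-algebra $S$ is generated by the classes $\bar x_i\in A_i/A_{i+1}$. Since $A_{Nn}\subset\mathfrak m_A^n$,
$$\dim_k A/\mathfrak m_A^n\le\sum_{j<Nn}\dim_kS_j=O(n^{\dim S}).$$
Thus $\dim A\le\dim S$.

The series $\varphi$ lies in $J_N$. Its class modulo $J_{N+1}$ is $c\bar F$, where $\bar F=T^N+\sum_i\bar x_iT^{N-i}$. For $h\in J_n$, the $i$-th term of the Taylor expansion of $h(T+\varphi)$, written with divided derivatives, lies in $J_{n-i+iN}=J_{n+im}$. So
$$(s-1)h\equiv\varphi\,\partial_Th\pmod{J_{n+2m}}.$$
As $m\ge1$, the operator $s-1$ raises weights by at least $m$ and induces the derivation $c\bar F\partial_T$, of degree $m$, on $S[T]$. But $(s-1)^p=s^p-1=0$ because $pA=0$. Therefore
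$$(\bar F\partial_T)^p=0\quad\text{on } S[T]. \tag{4}$$

Choose a prime $\mathfrak p$ of $S$ with $\dim S/\mathfrak p=\dim S$, and view $\bar F$ over $E=\operatorname{Frac}(S/\mathfrak p)$. Its coefficients generate $E$ over $k$. Put $\xi=\bar F\partial_T$. By (4), there is a largest $j\ge1$ with $\xi^jT\ne0$. Then $g=\xi^{j-1}T/\xi^jT$ satisfies $\xi g=1$, that is, $g'=1/\bar F$. Lemma 4.1.1 gives
$$\dim S=\operatorname{trdeg}_kE\le\lceil N/p\rceil .$$
This is the required bound if $p\mid N$.

If $p\nmid N$, apply the lemma instead to $\bar F(T+a)$, with $a$ a new indeterminate. Since $\bar x_1=0$, its coefficient of $T^{N-1}$ is $Na$, so its coefficients generate $E(a)$. Thus $\dim S+1\le\lceil N/p\rceil=d+1$. ∎

### 4.3. Conclusion

**Theorem 4.3.1.** *Let $\sigma$ be an automorphism of $k[[T]]$ of order $p$ and conductor $m=pq-l$, with $q\ge1$ and $1\le l\le p-1$. Put $d=\lfloor (m+1)/p\rfloor$ and $e=m+1-\lceil 2(m+1)/p\rceil$. Then*
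$$R_\sigma\cong W[[z_1,\dots,z_{d+e}]]/(f_1,\dots,f_e),$$
*where $f_1,\dots,f_e,p$ is a regular sequence. Thus $R_\sigma$ is a complete intersection, flat over $W$, and*
$$\dim R_\sigma=d+1=\begin{cases}q&\text{if } l\ne1,\\ q+1&\text{if } l=1.\end{cases}$$
*In particular, for $m<p-1$ it is a complete intersection of dimension $1$.*

*Proof.* By Proposition 3.2.1, $I=(f_1,\dots,f_e)$. The regular local ring $P$ has dimension $d+e+1$. By Proposition 4.2.2, its quotient by the $e+1$ elements $f_1,\dots,f_e,p$ has dimension at most $d$. These elements are therefore part of a system of parameters, hence a regular sequence. The other assertions follow, since $m+1=pq-(l-1)$. ∎

We recover the singularity statement of [BM] and the local form of the lifting theorem of [SOS] and [GM1].

**Corollary 4.3.2.** *The ring $R_\sigma$ is a power series ring over $W$ if and only if $p=2$ or $(m,p)=(1,3)$. In every case, $\sigma$ lifts to the ring of integers of a finite extension of $\operatorname{Frac}W$.*

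*Proof.* The ring $R_\sigma/pR_\sigma$ has dimension $d$ and embedding dimension $d+e$. So $R_\sigma$ is a power series ring over $W$ exactly when $e=0$, that is, when $N(p-2)<p$. For the second assertion, extend $p$ to a system of parameters $p,y_1,\dots,y_d$ of the Cohen–Macaulay ring $R_\sigma$. Then $R_\sigma/(y_1,\dots,y_d)$ is a nonzero finite free $W$-algebra, so it maps to such a ring of integers. ∎

## 5. From local to global

Let $C$ be a connected smooth projective curve over $k$, with tangent sheaf $\mathcal T$. Let $G\subset\operatorname{Aut}_kC$ be any finite group, and let $\pi:C\to\Sigma=C/G$ be the quotient map. Choose one point $P_i$, $1\le i\le r$, in each orbit whose stabilizers have order divisible by $p$. Let $G_i$ be its stabilizer, $\Theta_i$ the completed stalk of $\mathcal T$ at $P_i$, and $R_i$ the versal ring of $D_{G_i}$.

Write $D_{\rm gl}$ for the functor of equivariant deformations of $C$, and $R_{\rm gl}$ for its versal ring. Completion at the $P_i$ defines a morphism
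$$\Phi:D_{\rm gl}\longrightarrow D_{\rm loc}=\prod_iD_{G_i}.$$
We combine the localization computation of [BM], §3.3, with a gluing argument in the spirit of [GM1].

**Lemma 5.1.** *Let $V\subset C$ be a $G$-stable affine open set and let $j\ge1$. Restriction and completion give an isomorphism of finite-dimensional spaces*
$$H^j(G,\mathcal T(V))\cong\bigoplus_{P_i\in V}H^j(G_i,\Theta_i).$$

*Proof.* The left side is a finite module over $\mathcal O(V/G)$. By flat base change and Shapiro's lemma, its completion at a closed point $\pi(x)$ is $H^j(G_x,\widehat{\mathcal T}_x)$. This vanishes if $p\nmid|G_x|$. So the module has finite length and is the sum of its completions at the $\pi(P_i)$. ∎

**Theorem 5.2.** *The morphism $\Phi$ is smooth, and*
$$R_{\rm gl}\cong(R_1\widehat\otimes_W\cdots\widehat\otimes_WR_r)[[u_1,\dots,u_n]],\qquad n=\dim_kH^1\big(\Sigma,(\pi_*\mathcal T)^G\big).$$

*Proof.* Let $A'\to A$ be a surjection in $\mathcal C$ with kernel $(t)$ of length one. Consider first an equivariant deformation over $A$ of a smooth affine curve or of a formal disc. The underlying space lifts to $A'$, uniquely up to isomorphism. Each group element lifts too, uniquely up to a factor $1+t\theta$ with $\theta$ a vector field. The defect in the group law is a $2$-cocycle, whose class in $H^2$ is the obstruction to an equivariant lift. If it vanishes, the isomorphism classes of equivariant lifts form a torsor under $H^1$. These constructions commute with completion at a point and restriction to its stabilizer.

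Let $U$ be the complement in $C$ of a nonempty finite $G$-stable set containing the $P_i$. Let $V$ be the complement in $C$ of one orbit contained in $U$. Then $U$, $V$ and $U\cap V$ are affine, and $C=U\cup V$. By Lemma 5.1, $H^1$ and $H^2$ vanish for $U$ and for $U\cap V$. For $V$, they are the sums of the local groups.

Take a global deformation $X$ over $A$, together with lifts to $A'$ of its local deformations. The isomorphism on $H^2$ shows that $X|_V$ lifts. The isomorphism on $H^1$ lets us choose this lift with the prescribed completions. The restriction $X|_U$ also lifts, and the two resulting lifts of $X|_{U\cap V}$ are isomorphic. Gluing them proves that $\Phi$ is smooth.

A first-order deformation lies in the kernel of $\Phi$ exactly when it is trivial on $U$ and on $V$. Such deformations are classified by their gluing data, that is, by
$$\mathcal T(U\cap V)^G\big/\big(\mathcal T(U)^G+\mathcal T(V)^G\big)=H^1\big(\Sigma,(\pi_*\mathcal T)^G\big).$$

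Finally, we use a general fact about versal rings ([St], Tag 06T5): a complete Noetherian local $W$-algebra $B$ with residue field $k$ and a smooth morphism $\operatorname{Hom}(B,-)\to D$ is a power series ring over the versal ring of $D$. We apply it to $B=R_{\rm gl}$ and $D=D_{\rm loc}$, whose versal ring is $R_1\widehat\otimes_W\cdots\widehat\otimes_WR_r$. Comparing tangent spaces shows that the number of variables is $n$. ∎

**Corollary 5.3.** *Suppose that $G$ has order $p$, that $C$ has genus at least $2$, and that the conductors are $m_1,\dots,m_r$. Let $g_\Sigma$ be the genus of $\Sigma$. Then $R_{\rm gl}$ is a complete intersection, flat over $W$, of dimension*
$$3g_\Sigma-2+\sum_i(m_i+1).$$

*Proof.* Put $N_i=m_i+1$ and $d_i=\lfloor N_i/p\rfloor$. By (2),
$$(\pi_*\mathcal T)^G=\mathcal T_\Sigma\Big(-\sum_i(N_i-d_i)\,\pi(P_i)\Big).$$
This sheaf has no nonzero global section, since $\mathcal T$ has none. Riemann–Roch gives $n=3g_\Sigma-3+\sum_i(N_i-d_i)$. By Theorems 4.3.1 and 5.2, $R_{\rm gl}$ is a flat complete intersection of dimension $1+\sum_i d_i+n$. ∎
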